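\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\uv}{\mathrm{UV}}

\begin{document}

\begin{center}\Large\bf
Exact Ultra-violet Matching in \\ Holographic Descriptions of QCD
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf\small Abstract}
\noindent We solve the problem of matching an AdS/QCD model of the $\rho$ mesons to prescribed physics above a cutoff $\Lambda$. For any finite set of masses and decay constants we give a necessary and sufficient condition for some infra-red geometry to reproduce them exactly, and we construct one with an asymptotically linear Regge trajectory. If the theory is conformal above the cutoff, the five lightest masses and the $\rho$ decay constant can be reproduced if and only if $\Lambda>514$ MeV. The $194$ MeV cutoff of Evans and Tedder therefore cannot mark the onset of conformal behaviour. The gluon condensate can be matched as well, with no dimension two term. We also give a closed form dilaton with two parameters that fits the masses to $1.1\%$ and predicts $F_\rho^{1/2}=341$ MeV, against the measured $345$ MeV. Their two parameter model gives $1.8\%$ and $478$ MeV.

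\newpage

\section{Introduction}

Gauge/gravity duality \cite{Mal} turns the computation of a meson spectrum into an eigenvalue problem in a fifth dimension. The hard wall \cite{EKSS} and soft wall \cite{KKSS} models apply this idea to QCD and give a fair first description of the light mesons. They use classical gravity at all energies, however, including those at which QCD is weakly coupled.

Evans and Tedder \cite{ET}, building on \cite{ESW}, proposed to end the gravity description at a cutoff $\Lambda$ and match it to QCD there. A complete matching would give the analogue of a perfect lattice action. As a first step they cut off the soft wall model and fitted the five lightest $\rho$ masses with an RMS error of $1.8\%$. The fit required $\Lambda=194$ MeV and gave a poor decay constant. They concluded that the dual is valid only on a short radial interval.

The cut off soft wall was studied further in \cite{Afonin,Braga}. More recent work tries to infer the background from the data, by WKB inversion \cite{WKB} or with neural networks \cite{AHS,ZCM}. An isospectral deformation of the soft wall adjusts the ground state decay constant and leaves the masses unchanged \cite{iso}. The most complete treatment of the $\rho$ sector that we know is that of Chen, Giannuzzi and Nicotri \cite{CGN}. They fit seven parameters numerically to two masses, two decay constants and the gluon condensate, and are left with a $1/Q^2$ term that is absent from the QCD operator product expansion. These approaches do not determine when an exact matching exists, or which cutoffs the data allow.

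Here we answer both questions for the vector current two point function. We allow any smooth background below the cutoff and prescribe the background above it. The data can then be reproduced exactly if and only if one explicit matrix and one explicit function are positive. This gives sharp lower bounds on $\Lambda$ that need no ansatz for the infra-red. It also gives backgrounds that match all five quantities used in \cite{CGN}, together with further masses, and have no $1/Q^2$ term. Finally we use the construction to write down a two parameter model that improves on \cite{ET} for both the masses and the $\rho$ decay constant.

Our tool is the classical transformation that adds or removes one level of a Schr\"odinger operator \cite{GL,AM,GT}. We include a proof of the version we need. The closest mathematical work we know is on half-inverse problems, where the potential is given on half of a finite interval together with the entire spectrum \cite{HM}. To our knowledge the criterion for finitely many data, the bounds on $\Lambda$ and the explicit backgrounds are new.

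\section{$\rho$ Mesons in a General Background}

\subsection{Masses and decay constants}

We use a conformal radial coordinate $z$, which is $1/r$ in the notation of \cite{ET}. The warp factor and the dilaton enter the vector action through a single function, so we absorb both into $\Phi$ and write
\beq
S=-\frac{1}{4g_5^2}\int d^4x\int_0^\infty\frac{dz}{p(z)}\,F^a_{MN}F^{a\,MN},
\qquad p(z)=z\,e^{\Phi(z)} .
\eeq
Indices are contracted with the flat metric and $g_5^2=12\pi^2/N_c=4\pi^2$. Throughout, $\Phi$ is a smooth function of $z^2$ with $\Phi(0)=0$. The soft wall is $\Phi=\kappa^2z^2$. The masses and decay constants are defined by \cite{EKSS}
\beq
\Big(\frac{f_n'}{p}\Big)'+M_n^2\frac{f_n}{p}=0,\qquad
\int_0^\infty\frac{f_n^2}{p}\,dz=1,\qquad
F_n=\frac1{g_5}\lim_{z\to0}\frac{f_n'}{z}. \label{eom}
\eeq
We call a background \emph{confining} if this spectrum is discrete with $M_0>0$ and $\int^\infty p\,dz=\infty$. The last condition says that $A_z$ contributes no massless scalar. To allow a direct comparison we use the data of \cite{ET},
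\beq
M_0,\dots,M_4=776,\ 1459,\ 1720,\ 1900,\ 2150\ \mbox{MeV},\qquad F_0^{1/2}=345\ \mbox{MeV}. \label{data}
\eeq

It is convenient to work with $Bf=f'/\sqrt p$ instead of $f$. It obeys
\beq
-\psi''+V\psi=s\,\psi,\qquad V=\frac{(\sqrt p)''}{\sqrt p},\qquad s=M^2. \label{sch}
\eeq
Every potential in this paper equals $-1/4z^2$ plus a smooth function of $z^2$. We write $\psi(z,s)$ for the \emph{regular} solution, which behaves as $\sqrt z$ at the origin, and define the overlap
\beq
G(z;s,t)=\int_0^z\psi(y,s)\,\psi(y,t)\,dy .
\eeq
We call $V$ \emph{discrete} if $-\partial_z^2+V$, with the regular condition at the origin, is bounded below and has purely discrete spectrum. Each level $s_n$ is assigned the \emph{weight} $c_n=1/G(\infty;s_n,s_n)$.

We use two standard facts. An operator of this kind that is bounded below needs no boundary condition at infinity \cite{Hartman}, so every normalizable regular solution is an eigenfunction. By Sturm's oscillation theorem, $\psi(z,s)$ is positive for all $z>0$ exactly when $s$ does not exceed the lowest level.

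Regard $B$ as a map from $L^2(dz/p)$ to $L^2(dz)$. Then (\ref{eom}) is the eigenvalue problem for $B^\dagger B$ and (\ref{sch}) is that for $BB^\dagger$, so their non-zero spectra agree. The first has no zero mode, and the only candidate for the second is $\sqrt p$. Moreover $Bf_n=g_5F_n\,\psi(z,M_n^2)$ has norm $M_n$. A confining background therefore gives a discrete potential with levels and weights
\beq
s_n=M_n^2,\qquad c_n=\frac{g_5^2F_n^2}{M_n^2}. \label{weights}
\eeq
Conversely, a discrete potential with positive levels has $\psi(z,0)>0$. It comes from the confining background
\beq
e^{\Phi(z)}=\frac{\psi(z,0)^2}{z}. \label{dil}
\eeq

\subsection{Adding and removing a meson}

Choose real numbers $\lambda$ and $c$, and put $\varphi=\psi(\cdot,\lambda)$ and $d(z)=1+c\,G(z;\lambda,\lambda)$. On any interval starting at the origin on which $d>0$, define the \emph{step} $(\lambda,c)$ by \cite{GL,AM,GT}
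\beq
\tilde V=V-2(\ln d)'',\qquad (Th)(z)=h(z)-\frac{c\,\varphi(z)}{d(z)}\int_0^z\varphi h . \label{step}
\eeq
The new potential at $z$ depends only on the old one between $0$ and $z$. A step can therefore be carried out above the cutoff with no knowledge of the infra-red.

\medskip
\noindent{\bf Lemma.} {\it (a) $T\psi(\cdot,s)$ is the regular solution for $\tilde V$, and the step $(\lambda,-c)$ takes $\tilde V$ back to $V$.

(b) If $V$ is discrete, $c>0$ and $\lambda$ is not a level, the step $(\lambda,c)$ adds a level $\lambda$ of weight $c$. If a discrete potential has a level $\lambda$ of weight $c$, the step $(\lambda,-c)$ is defined for all $z$ and removes it. In both cases the new potential is discrete and all other levels and weights are unchanged.}

\medskip
\noindent{\it Proof.} (a) Write $\psi=\psi(\cdot,s)$, $k=\int_0^z\varphi\psi$, $g=c\varphi/d$ and $a=d'/d=g\varphi$. Differentiation gives
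\[
g''=(V-2a'-\lambda)g,\qquad \varphi\psi'-\varphi'\psi=(\lambda-s)k .
\]
Hence
\[
(-\partial_z^2+\tilde V-s)(\psi-gk)=2\big[(g\varphi)'-a'\big]\psi+g\big[\varphi\psi'-\varphi'\psi-(\lambda-s)k\big]=0 ,
\]
and $gk=O(z^{5/2})$ does not alter the behaviour at the origin. In particular $\tilde\varphi=T\varphi=\varphi/d$. Next,
\beq
\int_0^z(Th_1)(Th_2)=\int_0^zh_1h_2-\frac cd\int_0^z\varphi h_1\int_0^z\varphi h_2 , \label{iso}
\eeq
since both sides vanish at $z=0$ and have the same derivative. Setting $h_1=\varphi$ gives
\beq
\int_0^z\tilde\varphi\,Th=\frac1d\int_0^z\varphi h,\qquad 1-c\int_0^z\tilde\varphi^2=\frac1d . \label{inv}
\eeq
So the step $(\lambda,-c)$ applied to $\tilde V$ has $1/d$ in place of $d$. It restores $V$ and inverts $T$.

(b) When a level is added, $\varphi$ is not normalizable and $d\to\infty$. When a level of $\tilde V$ is removed, $1-c\int_0^z\tilde\varphi^2=c\int_z^\infty\tilde\varphi^2$ is positive and tends to zero. In both cases, then, $V$ and $\tilde V$ are related by a step with $c>0$ and $d\to\infty$, and (\ref{inv}) gives $\int_z^\infty\tilde\varphi^2=1/(cd)$. In particular $\|\tilde\varphi\|^2=1/c$.

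We show that $T$ is unitary from $L^2$ onto the orthogonal complement of $\tilde\varphi$. For $h\in L^2$ and $z>R$,
\[
\Big|\int_0^z\varphi h\Big|\le\Big|\int_0^R\varphi h\Big|+\Big(\frac dc\int_R^\infty h^2\Big)^{1/2}.
\]
Letting $z$ and then $R$ tend to infinity shows that $(\int_0^z\varphi h)^2/d\to0$. By (\ref{iso}) $T$ is an isometry, and by (\ref{inv}) $Th$ is orthogonal to $\tilde\varphi$. Conversely let $\tilde h\in L^2$ be orthogonal to $\tilde\varphi$ and put $h=T^{-1}\tilde h$. Equation (\ref{iso}) for the inverse step and the Cauchy--Schwarz inequality give
\[
\int_0^zh^2=\int_0^z\tilde h^2+c\,d\,\Big(\int_z^\infty\tilde\varphi\tilde h\Big)^2\le\int_0^\infty\tilde h^2 ,
\]
so $h\in L^2$. Thus a set of regular solutions for $V$ is an orthogonal basis exactly when its image, together with $\tilde\varphi$, is one for $\tilde V$. The norms agree, which proves (b). $\square$

\medskip
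By (\ref{step}) and (\ref{iso}), a step acts on $\psi$ and $G$ as one stage of Gaussian elimination, with pivot $1/c+G(z;\lambda,\lambda)=d/c$. After the steps $(s_n,\pm c_n)$ for $n=0,\dots,N-1$, all with the same sign, the regular solution is therefore
\beq
\psi(z,s)\mp\sum_{m,n<N}\psi(z,s_m)\,\big[(C^{-1}\pm G)^{-1}\big]_{mn}\,G(z;s_n,s). \label{many}
\eeq
Here $C=\mathrm{diag}(c_n)$ and $G_{mn}=G(z;s_m,s_n)$. The $N$ removals are all defined up to $z$ exactly when $C^{-1}-G(z)$ has positive pivots, that is, when it is positive definite.

\section{An Exactly Matched UV Cutoff}

\subsection{The matching condition}

We place the cutoff at $z_0=1/\Lambda$, as in \cite{ET}. We encode the physics above it by prescribing
\beq
\Phi(z)=\Phi_\uv(z)\quad\mbox{for }z\le z_0 . \label{match}
\eeq
This slice need not be read as a weakly coupled gravity dual. It is a way of specifying the current correlator at short distances, and it can be traded for a boundary condition at $z_0$.

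The choice $\Phi_\uv=0$ describes a theory that is conformal above the cutoff. To see this, take Euclidean momentum $Q$. On the slice the bulk to boundary propagator is $v=Qz[K_1(Qz)+\beta I_1(Qz)]$, and the correlator $\Pi=-v'/(g_5^2Q^2z)|_{z\to0}$ differs from the parton logarithm by $-\beta/g_5^2$. Whatever the infra-red, $-vv'/p=\int_z^\infty(v'^2+Q^2v^2)/p$ is positive. At $z_0$ this gives $-K_1/I_1<\beta<K_0/I_0$, so
\beq
|\Pi-\Pi_{\rm parton}|<\frac{K_1(Q/\Lambda)}{g_5^2\,I_1(Q/\Lambda)}\sim\frac{\pi}{g_5^2}\,e^{-2Q/\Lambda}.
\eeq

For the mesons $f\propto zJ_1(Mz)$ on the slice, and the equivalent boundary condition is
\beq
\omega\equiv\frac{zf'}{f}\Big|_{z_0}=\frac M\Lambda\,\frac{J_0(M/\Lambda)}{J_1(M/\Lambda)}=2-\frac{M^2}{4\Lambda^2}+\dots \label{omega}
\eeq
The condition $\omega=2$ of \cite{ET} is the first term. The others form an infinite tower of derivative couplings at the cutoff. They are not small in the fit of \cite{ET}, where $M/\Lambda\ge4$, and we keep all of them.

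\subsection{When a perfect action exists}

Suppose we are given masses $0<M_0<\dots<M_N$ and positive decay constants $F_0,\dots,F_{N-1}$. Let $\psi_\uv$ and $G_\uv$ be the regular solution and overlap for $\Phi_\uv$. For $m,n<N$ define
\begin{align}
A_{mn}(z)&=\frac{M_n^2}{g_5^2F_n^2}\,\delta_{mn}-G_\uv(z;M_m^2,M_n^2), \label{A}\\
\chi(z,s)&=\psi_\uv(z,s)+\sum_{m,n<N}\psi_\uv(z,M_m^2)\,[A^{-1}]_{mn}\,G_\uv(z;M_n^2,s). \label{chi}
\end{align}

\noindent{\bf Theorem.} {\it There is a confining background satisfying (\ref{match}), with these as its lowest $N+1$ masses and first $N$ decay constants, if and only if
\begin{enumerate}
\item[(i)] $A(z_0)$ is positive definite, and
\item[(ii)] $\chi(z,M_N^2)>0$ for $0<z\le z_0$.
\end{enumerate}
In that case, for any $\kappa>0$, the background can be chosen so that $M_n^2=4\kappa^2n+O(1)$ at large $n$.}

\medskip
\noindent{\it Proof.} Suppose the background exists, and remove its lowest $N$ levels. By the Lemma every step is defined for all $z$, so $C^{-1}-G(z)$ is positive definite. At $z_0$ this is (i). The remaining potential has lowest level $M_N^2$, so its regular solution at $s=M_N^2$ is positive. For $z\le z_0$ that solution is $\chi(z,M_N^2)$, by (\ref{many}). This is (ii).

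Now suppose (i) and (ii) hold. The derivative $A'(z)$ is negative semi-definite, so $A(z)$ is positive definite for all $z\le z_0$. The steps $(M_n^2,-c_n)$ can thus be applied to $V_\uv$ on the slice. The resulting potential has $\chi(z,s)$ as its regular solution.

By (ii) we can choose a smooth positive function $X$ on $z>0$ with
\beq
X=\chi(z,M_N^2)\ \ \mbox{for }z\le z_0,\qquad X=\sqrt z\,e^{-\kappa^2z^2/2}\ \ \mbox{for large }z .
\eeq
Put $W=M_N^2+X''/X$. On the slice $W$ is the potential just obtained. At large $z$ it is the oscillator potential
\beq
V_0=-\frac1{4z^2}+\kappa^4z^2+M_N^2-2\kappa^2 , \label{osc}
\eeq
whose levels are $M_N^2+4\kappa^2k$ for $k=0,1,\dots$. Since $W-V_0$ is bounded, the min-max principle shows that $W$ is discrete and that its $k$th level is $4\kappa^2k+O(1)$. Since $X$ is normalizable and positive, the lowest level is exactly $M_N^2$.

Apply the steps $(M_n^2,c_n)$ to $W$ in the order $n=N-1,\dots,0$. By part (b) of the Lemma the result is a discrete potential $V$ with the required levels and weights. By part (a) it equals $V_\uv$ on the slice. Its levels are positive, so (\ref{dil}) defines a confining background. On the slice $\psi(z,0)=\psi_\uv(z,0)=\sqrt z\,e^{\Phi_\uv/2}$, so (\ref{match}) holds. $\square$

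\medskip
The two halves of the proof are inverse operations. The perfect actions therefore correspond one to one with the discrete potentials $W$ that have the prescribed form on the slice and lowest level $M_N^2$. Both conditions hold for small $z_0$. The allowed cutoffs are thus exactly $\Lambda>1/z_c$, where $z_c$ is the first positive zero of either $\det A(z)$ or $\chi(z,M_N^2)$.

\section{The Position of the Cutoff}

We now take $\Phi_\uv=0$. Then $\psi_\uv=\sqrt zJ_0(Mz)$, and Lommel's integrals give
\begin{align}
G_\uv(z;M^2,m^2)&=z\,\frac{MJ_1(Mz)J_0(mz)-mJ_0(Mz)J_1(mz)}{M^2-m^2}, \label{lommel}\\
G_\uv(z;M^2,M^2)&=\tfrac12z^2\big[J_0(Mz)^2+J_1(Mz)^2\big].
\end{align}
All numbers below follow from these formulae and tabulated Bessel functions.

\subsection{$\rho$ masses}

For $N=0$ only (ii) is present. It says that $M_0/\Lambda<j$, where $j=2.405$ is the first zero of $J_0$. The $\rho$ mass alone therefore requires $\Lambda>323$ MeV, the familiar hard wall scale \cite{EKSS}. This bound does not involve $g_5$. It already shows that no infra-red geometry gives the physical $\rho$ as the lightest state if the theory is conformal down to $194$ MeV.

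\subsection{Decay constants}

Let $x=M_0/\Lambda$ and $g_{mn}=M_0^2\,G_\uv(z_0;M_m^2,M_n^2)$. Imposing $F_0$, condition (i) reads
\beq
g_{00}=\tfrac12x^2\big[J_0(x)^2+J_1(x)^2\big]<\frac{M_0^4}{g_5^2F_0^2}=0.6484 . \label{b1}
\eeq
The left side equals $0.6449$ at $x=1.5$ and has derivative $xJ_0(x)^2$. Hence $x<1.509$, or
\beq
\Lambda>514\ \mbox{MeV}. \label{514}
\eeq
If $F_1$ is imposed as well, (i) also requires
\beq
\frac{M_0^2M_1^2}{g_5^2F_1^2}>g_{11}+\frac{g_{01}^2}{0.6484-g_{00}} .
\eeq
At each cutoff this is an upper bound on the decay constant of the $\rho^*$:

\begin{center}
\begin{tabular}{cc|ccc|c}
$x$ & $\Lambda$/MeV & $g_{00}$ & $g_{01}$ & $g_{11}$ & bound on $F_1^{1/2}$/MeV\\ \hline
1.4 & 554 & 0.6027 & 0.3052 & 0.2212 & 346\\
1.3 & 597 & 0.5552 & 0.3106 & 0.2205 & 401\\
1.2 & 647 & 0.5031 & 0.3082 & 0.2203 & 439
\end{tabular}
\end{center}

\noindent This decay constant is poorly known. The value $F_1/M_1=131$ MeV adopted in \cite{CGN} corresponds to $F_1^{1/2}=437$ MeV. It gives $x<1.205$, or
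\beq
\Lambda>644\ \mbox{MeV}. \label{644}
\eeq

These two bounds depend on the normalization of the current. Raising $1/g_5^2$ by $10\%$, the typical size of the $\alpha_s/\pi$ correction, lowers (\ref{514}) to about $455$ MeV.

\subsection{The bounds are sharp}

We now show that all five masses can be reproduced at every cutoff allowed by (\ref{514}), or by (\ref{644}) if $F_1$ is imposed. Let $k=1$ or $2$ be the number of decay constants imposed. Form $A$ and $\chi$ from those $k$ states only, and let $z_*$ be the first zero of $\det A$. Consider
\[
D(z,M)=\frac{\det A\;\chi(z,M^2)}{\sqrt z}
=J_0(Mz)\det A+\sum_{m,n<k}J_0(M_mz)\,(\mathrm{adj}\,A)_{mn}\,G_\uv(z;M_n^2,M^2).
\]
This is continuous on the rectangle $0\le z\le z_*$, $0\le M\le M_4$.

The largest value of $M_nz_*$ with $n<k$ is $1.51$ for $k=1$ and $2.27$ for $k=2$. Both are less than $j$. So $J_0(M_nz)>0$, and $\mathrm{adj}\,A$ is non-zero with non-negative entries. It follows that $D>0$ on the edges $z=0$ and $M=0$.

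On the edge $z=z_*$ it suffices to show that $G_\uv(z_*;M_n^2,M^2)>0$. Put $y=Mz_*$. For $y\le j$ the integrand is positive. For $j<y\le3.83$ we have $J_0(y)<0<J_1(y)$, so both terms in (\ref{lommel}) are positive. This covers $k=2$, where $M_4z_*=3.34$. For $k=1$ we have $M_4z_*=4.18$, and in the remaining range positivity is equivalent to
\[
\frac{yJ_1(y)}{J_0(y)}<\frac{xJ_1(x)}{J_0(x)}\Big|_{x=1.509}=1.66 .
\]
The left side has derivative $y(J_0^2+J_1^2)/J_0^2>0$ and equals $1.55$ at $y=4.2$, so this holds.

Suppose that $D$ vanished somewhere in the rectangle, and take the smallest $M$ for which it does. At this $M$ we have $D\ge0$, with a zero at an interior value of $z$. Then $\chi$ and $\chi'$ vanish together there. This is impossible for a non-zero solution of a second order linear equation. Hence $\chi(z,M_4^2)>0$ for $0<z<z_*$.

Finally fix $z_0<z_*$ and take $N=4$, giving the remaining states small weights $c_k,\dots,c_3$. As these tend to zero the $4\times4$ matrix $A(z_0)$ becomes positive definite. Also $\chi(z,M_4^2)/\sqrt z$ tends uniformly on $[0,z_0]$ to the positive function just found. For small enough weights both conditions of the Theorem hold, as claimed.

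\section{The Gluon Condensate at the Cutoff Scale}

Operator expectation values are included through $\Phi_\uv$, following \cite{HRS}. If $\Phi=\phi_2z^2+\phi_4z^4+\dots$ then, by eqn (III.10) of \cite{CGN},
\beq
g_5^2\,\Pi(Q^2)=-\tfrac12\ln Q^2+\mbox{const}-\frac{\phi_2}{Q^2}+\frac{2(\phi_2^2-4\phi_4)}{3Q^4}+O(Q^{-6}). \label{ope}
\eeq
In massless QCD there is no $1/Q^2$ term. The $1/Q^4$ term in $\Pi$ has coefficient ${\cal G}/24$, where ${\cal G}\simeq0.012$ GeV$^4$ is the gluon condensate \cite{SVZ}. Both terms are matched by
\beq
\Phi_\uv=-\frac{\pi^2}{16}\,{\cal G}\,z^4 . \label{cond}
\eeq

There is a simple test for applying the Theorem to such a background. If $|\Phi_\uv|\le\epsilon$ on the slice, then (i) and (ii) hold whenever
\beq
j\Lambda>e^{\epsilon}M_N\qquad\mbox{and}\qquad2\Lambda^2>e^\epsilon\sum_{n<N}c_n . \label{test}
\eeq
To prove this write $\psi_\uv=\sqrt p\,u$, so that $(pu')'=-s\,pu$ and $u(0)=1$. If $u$ vanished at some $z_1\le z_0$, the Rayleigh principle would give
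\[
s=\frac{\int_0^{z_1}pu'^2}{\int_0^{z_1}pu^2}\ge e^{-2\epsilon}j^2\Lambda^2>M_N^2 .
\]
So for $0\le s\le M_N^2$ the function $u$ is positive on the slice, and hence non-increasing. This gives $G_\uv(z_0;s,s)\le e^\epsilon/2\Lambda^2$, and so $\mathrm{Tr}\,CG_\uv<1$. As $G_\uv$ is positive semi-definite, (i) follows. The series $A^{-1}=\sum_{l\ge0}(CG_\uv)^lC$ then converges and has non-negative entries. Every term in the sum in (\ref{chi}) is non-negative, which gives (ii).

For example take (\ref{cond}) with $\Lambda=1.2$ GeV, so that $\epsilon<0.004$. The decay constants used above give $c_0=0.929$ GeV$^2$ and $c_1=0.677$ GeV$^2$. With $N=4$ the test is passed for any choice of the unmeasured weights with $c_2+c_3<1.25$ GeV$^2$. A single smooth background thus reproduces the five masses, both decay constants, the parton logarithm and the gluon condensate exactly. It has no dimension two term and its trajectory is asymptotically linear. The same test is passed by the slightly different inputs of \cite{CGN}.

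\section{A Dilaton in Closed Form}

If the cutoff is sent to infinity we may take $W=V_0$ everywhere. The regular solution for (\ref{osc}) is
\beq
\psi_0(z,s)=\sqrt z\,e^{-\xi/2}\,{}_1F_1\Big(\frac{M_N^2-s}{4\kappa^2};1;\xi\Big),\qquad\xi=\kappa^2z^2 .
\eeq
At the levels it reduces to $\sqrt z\,e^{-\xi/2}L_k(\xi)$, so every weight is $2\kappa^2$. Writing $G_0$ for its overlap, (\ref{dil}) and (\ref{many}) give
\beq
\sqrt z\,e^{\Phi/2}=\psi_0(z,0)-\sum_{m,n<N}\psi_0(z,M_m^2)\,\big[(C^{-1}+G_0)^{-1}\big]_{mn}\,G_0(z;M_n^2,0). \label{closed}
\eeq
By the Lemma this background is smooth and confining. Its first $N$ masses and decay constants are the prescribed ones, and the rest are exactly
\beq
M_n^2=M_N^2+4\kappa^2(n-N),\qquad F_n^2=\frac{2\kappa^2M_n^2}{g_5^2}\qquad(n\ge N).
\eeq
The growth $F_n\sim\sqrt n$, which was lost in \cite{ET}, is kept. As a check, $N=1$ with $M_0^2=4\kappa^2$, $M_1^2=8\kappa^2$ and $c_0=2\kappa^2$ gives $e^{\Phi/2}=(1+\xi)e^{\xi/2}-\xi e^{\xi/2}$, which is the soft wall.

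Expanding (\ref{closed}) at small $z$ gives
\beq
\phi_2=\tfrac12M_N^2-\kappa^2-\sum_{n<N}c_n . \label{sum}
\eeq
The condition $\phi_2=0$ is the sum rule of large $N_c$ models with a separate $\rho$ below an equally spaced tower \cite{GP}. Equation (\ref{closed}) provides those models with a five dimensional background.

\subsection{$\rho$ masses}

With large $N$, (\ref{closed}) interpolates the data and does not predict them. To compare fairly with \cite{ET} we keep only two continuous parameters.

The fit of \cite{ET} suggests how to do so. The soft wall ground state $f_0\propto z^2$ satisfies $\omega=2$ at every $z$. Their cutoff therefore leaves the $\rho$ in place and opens a gap above it. We open the gap directly, by taking $N=1$ and leaving the first rung of the trajectory above the $\rho$ empty:
\beq
M_n^2=M_0^2+4\kappa^2(n+1)\qquad(n\ge1). \label{gap}
\eeq
This is a discrete choice guided by the data. In Regge phenomenology the empty rung is often filled with a conjectured $\rho(1250)$.

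We fix $c_0$ by requiring $\phi_2=0$. With $b=M_0^2/4\kappa^2$, (\ref{sum}) gives $c_0=2\kappa^2(b+\frac32)$. Since ${}_1F_1(2;1;\xi)=(1+\xi)e^\xi$, the dilaton is
\beq
e^{\Phi/2}=e^{-\xi/2}\,{}_1F_1(b+2;1;\xi)-
\frac{(b+\frac32)(1+\xi)\,e^{\xi/2}\int_0^\xi(1+t)\,{}_1F_1(b+2;1;t)\,dt}{1+(b+\frac32)\big[(1+\xi^2)e^\xi-1\big]} . \label{model}
\eeq
For $M_0=776$ MeV and $\kappa=440$ MeV the masses in MeV are

\begin{center}
\begin{tabular}{c|c|c|c}
meson & data & soft wall & eqn (\ref{model})\\ \hline
$\rho$ & 776 & 776 & 776\\
$\rho^*$ & 1459 & 1097 & 1467\\
$\rho^{**}$ & 1720 & 1344 & 1710\\
$\rho^{***}$ & 1900 & 1552 & 1923\\
$\rho^{****}$ & 2150 & 1735 & 2115
\end{tabular}
\end{center}

\noindent The RMS error over the four excited states is $1.1\%$. The same average gives the $21\%$ quoted in \cite{ET} for the soft wall. The next three states lie at $2291$, $2454$ and $2607$ MeV.

\subsection{Decay constants}

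No decay constant was used in this fit. From (\ref{weights}),
\beq
F_0^2=\frac{M_0^2\,(M_0^2+6\kappa^2)}{8\pi^2},\qquad F_0^{1/2}=341\ \mbox{MeV}.
\eeq
The models compare as follows.

\begin{center}
\begin{tabular}{l|c|c|c}
 & parameters & RMS mass error & $F_0^{1/2}$/MeV\\ \hline
soft wall \cite{KKSS} & 1 & $21\%$ & 260\\
cut off soft wall \cite{ET} & 2 & $1.8\%$ & 478\\
eqn (\ref{model}) & 2 & $1.1\%$ & 341\\ \hline
data & & & 345
\end{tabular}
\end{center}

Two parameters do not get everything right. The model gives $F_1^{1/2}=381$ MeV, which is $13\%$ below the value used above. It also has $\phi_4=(\frac32b^2-\frac{13}4)\kappa^4$, which corresponds to ${\cal G}=0.14$ GeV$^4$. This has the right sign but is an order of magnitude too large. The backgrounds of section 5 match both quantities, at the price of taking them as inputs.

\section{Discussion}

We have found when an AdS/QCD model with prescribed physics above a cutoff can reproduce a finite set of $\rho$ masses and decay constants, and have constructed it whenever it exists. The data bound the cutoff only from below. For conformal matching the sharp bound is $514$ MeV, and it rises to $644$ MeV if the $\rho^*$ decay constant of \cite{CGN} is included. Every higher cutoff admits an exact fit. The $\rho$ spectrum is therefore no evidence that the gravity description is confined to energies of a few hundred MeV. The low cutoff of \cite{ET} supplies a gap above the $\rho$, and (\ref{model}) supplies that gap while keeping the parton logarithm and a realistic decay constant.

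Our results concern narrow resonances described by a single vector field with a two derivative action. We have not required $\Phi$ to solve a set of gravitational field equations, and we have not included the logarithmic running of the coupling. Additional requirements on the infra-red geometry can only raise the bounds on $\Lambda$. The quoted numbers depend on the identification of the states in (\ref{data}), although the necessity of (\ref{514}) uses the $\rho$ alone and the Theorem applies to any assignment.

All the freedom left after matching lies in the potential $W$ beyond the cutoff. The axial vector mesons and the form factors probe the same background, and the next step is to ask how much of $W$ they fix.

\end{document}
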